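\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\TOP}{\mathbf{T}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}

\title{Phase Semantics for Second-Order Linear Logic Is Not Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Phase Semantics for Second-Order Linear Logic}
\institute{}

\maketitle

\begin{abstract}
Propositional linear logic is complete for phase spaces. Second-order
linear logic is sound for them, with quantifiers ranging over all facts.
We show that it is not complete, and that no recursively axiomatized
calculus can repair this. More precisely, the set of valid formulae is
many-one equivalent to validity in Woodin's $\Omega$-logic; in particular,
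it is both $\Sigma^1_2$-hard and $\Pi^1_2$-hard. This holds already for
formulae built from linear implication and the universal quantifier,
without additives, exponentials, or constants. The same construction
works for the intuitionistic, affine, and cyclic variants of linear logic
and for the polymorphic Lambek calculus, each taken over the
corresponding class of quantales. We also give a concrete valid sequent
that is not derivable, and a formula that is valid exactly when there
are no inaccessible cardinals.
\end{abstract}

\section{Second-Order Linear Logic and Its Phase Semantics}

A {\em phase space}~\cite{Girard87} is a commutative monoid $M$ with a
distinguished subset $\bot$. For $U \subseteq M$ let
$U^\perp = \{ m \mid mU \subseteq \bot \}$. Formulae of linear logic are
interpreted as {\em facts,} that is, as sets $U$ with $U^{\perp\perp} = U$,
and Girard's completeness theorem says that a propositional formula is
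provable if{f} its value always contains the unit of $M$.

The semantics extends to propositional quantifiers in the obvious way:
the value of $\forall X\, A$ is the intersection of the values of $A$ as
$X$ runs through {\em all} facts. The second-order calculus is sound for
this interpretation. Lafont~\cite{Lafont96} and Lafont and
Scedrov~\cite{LafontScedrov96} used soundness to prove that provability
is undecidable without exponentials, and even without additives.
Completeness, on the other hand, is known for a Henkin-style
modification, in which each model comes with a restricted range for the
quantifiers (Okada~\cite{Okada02}). Is the calculus complete for the
unrestricted semantics? If not, is there another calculus that is?
We know of no earlier answer to these questions. Here we answer both
negatively and find the exact complexity of validity.

It is convenient to work algebraically. A {\em quantale} is a complete
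lattice $Q$ with an associative product that distributes over arbitrary
joins on both sides. We write $0$ and $\top$ for its least and greatest
elements. The product has two residuals:
$$
xy \le z \iff y \le x \BS z \iff x \le z \SL y.
$$
A quantale is {\em unital} if it has a unit $1$, and {\em integral} if
moreover $1 = \top$. In the commutative case $x \BS y$ is linear
implication, $x \multimap y$. A {\em commutative Girard quantale} is a
commutative unital quantale with an element $\bot$ such that
$(x \BS \bot) \BS \bot = x$ for all $x$. Up to isomorphism, these are
exactly the algebras of facts of phase spaces~\cite{Rosenthal90,Yetter90}.
We call such a quantale an {\em affine Girard quantale} if $1 = \top$ and
$\bot = 0$.

Formulae are built from variables $X, Y, \dots$ using $\cdot$, $\BS$,
$\SL$, $\wedge$, $\vee$, $\forall$, $\exists$, and the constants
available in the class of quantales under consideration. A formula is
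{\em basic} if it uses only $\cdot$, $\BS$, and $\forall$. Given a
valuation $v$ of the variables in $Q$, the value $\sem{A}_v$ is defined
by the operations of $Q$ and the clauses
$$
\sem{\forall X\, A}_v = \bigwedge_{q \in Q} \sem{A}_{v[X := q]},
\qquad
\sem{\exists X\, A}_v = \bigvee_{q \in Q} \sem{A}_{v[X := q]}.
$$
A {\em sequent} $A \to B$ is {\em valid} in $Q$ if
$\sem{A}_v \le \sem{B}_v$ for all $v$. In a unital quantale this is the
same as validity of the formula $A \BS B$, meaning
$1 \le \sem{A \BS B}_v$ for all $v$. We use the abbreviations
$$
\ZERO = \forall X\, X, \qquad \TOP = \ZERO \BS \ZERO, \qquad
\neg A = A \BS \ZERO, \qquad A^n = A \cdot \ldots \cdot A.
$$
The values of $\ZERO$ and $\TOP$ are $0$ and $\top$.

A class is {\em equational} if it consists of all quantales, with a fixed
finite list of distinguished elements, that validate a fixed finite set
of quantifier-free sequents. Each of the following classes is equational
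and contains all affine Girard quantales:
\begin{enumerate}
\item commutative Girard quantales, i.e., phase spaces (classical linear logic);
\item commutative unital quantales (intuitionistic linear logic);
\item affine Girard quantales and commutative integral quantales
(classical and intuitionistic affine logic);
\item cyclic Girard quantales (Yetter's non-commutative linear logic~\cite{Yetter90});
\item unital quantales and all quantales (the polymorphic Lambek
calculus~\cite{Emms95}, with and without empty antecedents).
\end{enumerate}
Our main result, Theorem~\ref{Th:main}, applies to all of them.

The closest earlier results concern relational semantics.
Kremer~\cite{Kremer93,Kremer97} and Skvortsov~\cite{Skvortsov97} proved
non-axiomatizability for relevance and intuitionistic logic with
quantifiers over all propositions of a frame. There a countermodel comes
with a set of worlds, and the formulae quantify over sets of worlds. An
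arbitrary quantale provides nothing of this kind, and completeness of the
underlying lattice does not by itself rule out an axiomatization: for
example, propositionally quantified S5 is complete for complete Boolean
algebras (Holliday~\cite{Holliday19}). Our argument finds a complete
Boolean algebra inside the given quantale and forces with it. This is why
we arrive at $\Omega$-logic, as Ikegami and
V\"a\"an\"anen~\cite{IkegamiVaananen15} do for Boolean-valued
second-order predicate logic.

\section{Invariance under Forcing and the Upper Bound}

We work in ZFC. By a generic extension we mean an extension $V[G]$ by a
set forcing; $V$ itself is one of them. As usual, statements about $V[G]$
abbreviate statements about Boolean values~\cite{Jech03}. A first-order
sentence $\sigma$ in the language $\{\in\}$ is {\em $\Omega$-valid} if,
in every generic extension, $\sigma$ is true in $(V_\alpha, \in)$ for all
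$\alpha \ge 1$. This is Woodin's relation $\models_\Omega$ with no
premises; see~\cite{BCL06}.

The next lemma uses the construction by which Solovay and
Tennenbaum~\cite{SolovayTennenbaum71} turn a complete Boolean algebra of
$V[G]$ into one of $V$.

\begin{lemma}\label{Lm:invariance}
If a sequent is valid in an equational class $\Kc$, then it remains valid
in $\Kc$ in every generic extension.
\end{lemma}

\begin{proof}
Suppose that some condition forces the contrary. Restrict the forcing to
that condition. By the maximum principle, there are names for a quantale
$\dot Q$ and for the values of the free variables such that it is forced
that $\dot Q \in \Kc$ and that the sequent fails under this valuation.

Let $Q^*$ consist of the names $\tau$ with $\Vdash \tau \in \dot Q$,
taken modulo forced equality; these classes form a set. Put
$\tau \le \rho$ if this inequality is forced. The maximum principle gives
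the product, the residuals, and the constants on $Q^*$. For
$U \subseteq Q^*$, take names for the join and the meet in $\dot Q$ of the
set $\{ \tau^G \mid \tau \in U \}$. They are the join and the meet of $U$
in $Q^*$. Associativity, the residuation law, and the inequalities
defining $\Kc$ are forced, and therefore hold in $Q^*$. Residuation
implies distributivity over joins. Thus $Q^* \in \Kc$.

By mixing, every element of $\dot Q^G$ has the form $\tau^G$ with
$\tau \in Q^*$. Hence, by induction on $A$, the value of $A$ in $Q^*$ is a
name for its value in $\dot Q$. In the quantifier step we use the
description of joins and meets just given. So the sequent fails in $Q^*$,
a contradiction. \qed
\end{proof}

Let $\Lim$ be the sentence ``there is a non-zero limit ordinal and there
is no greatest ordinal.'' It holds in $V_\alpha$ if{f} $\alpha$ is a limit
ordinal greater than $\omega$.

\begin{proposition}\label{Prop:upper}
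Validity in an equational class $\Kc$ is many-one reducible to
$\Omega$-validity.
\end{proposition}

\begin{proof}
For a sequent $S$, let $\sigma_S$ say: ``if $\Lim$, then $S$ is valid in
every member of $\Kc$.'' A level $V_\alpha$ satisfying $\Lim$ is closed
under pairs, subsets, power sets, and Cartesian products. Therefore it is
correct about which of its elements are quantales in $\Kc$, and about
validity of $S$ in them. Every quantale lies in such a level. So, provably
in ZFC, $S$ is valid in $\Kc$ if{f} $\sigma_S$ holds in all $V_\alpha$,
$\alpha \ge 1$. By Lemma~\ref{Lm:invariance}, $S$ is valid in $\Kc$ if{f}
$\sigma_S$ is $\Omega$-valid. \qed
\end{proof}

\section{Reduction to Cubic Quantales}

For the lower bound we need a way of reusing hypotheses, and basic
formulae have no exponential. We shall use the cube instead. Powers play
this role in potent residuated lattices; cf.~\cite{Kowalski04}. Call a
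quantale {\em cubic} if it is integral and satisfies
$$
x^3 \le x^4, \qquad xy \le yx, \qquad \neg\bigl((\neg x^3)^3\bigr) \le x,
$$
where $\neg x = x \BS 0$ and $\neg x^3$ means $\neg(x^3)$. These
conditions are expressed by the formulae
$$
C_1 = \forall X\, (X^3 \BS X^4), \qquad
C_2 = \forall X\, \forall Y\, \bigl((X \cdot Y) \BS (Y \cdot X)\bigr),
$$
$$
C_3 = \forall X\, \bigl( \neg((\neg X^3)^3) \BS X \bigr).
$$
Let $C = C_1 \cdot C_2 \cdot C_3$.

In this section we show that seven copies of $C$, suitably translated,
can be used as often as we like. The idea of assuming a structural rule
as a second-order formula, and of applying it to copies of itself, comes
from Lincoln, Scedrov, and Shankar~\cite{LSS95} and from
Lafont~\cite{Lafont96}.

Define a translation $A \mapsto \widehat{A}$ of basic formulae:
\begin{align*}
\widehat{X} &= \TOP \cdot X \cdot \TOP, &
\widehat{A \BS B} &= \TOP \cdot (\widehat{A} \BS \widehat{B}) \cdot \TOP, \\
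\widehat{A \cdot B} &= \widehat{A} \cdot \widehat{B}, &
\widehat{\forall X\, A} &= \TOP \cdot (\forall X\, \widehat{A}) \cdot \TOP.
\end{align*}
In an integral quantale, $A$ and $\widehat{A}$ have the same value.

\begin{lemma}\label{Lm:localization}
For every quantale $Q$ there is a cubic quantale $P$, whose carrier is a
subset of $Q$, such that for every closed basic formula $A$ the sequent
$\widehat{C}^{\,7} \to \widehat{A}$ is valid in $Q$ if{f} $A$ is valid in
$P$.
\end{lemma}

\begin{proof}
Call $w \in Q$ an {\em ideal} if $\top w \le w$ and $w \top \le w$. A
product of ideals is below each factor. Meets of ideals are ideals. If $x$
and $y$ are ideals, then so is $x \BS y$, since
$x \top (x \BS y) \le x (x \BS y) \le y$ and
$x (x \BS y) \top \le y \top \le y$. The set
$I = \{ \top q \top \mid q \in Q \}$ consists of ideals, is closed under
products and joins, and contains the values of all formulae
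$\widehat{A}$.

Let $c = \sem{\widehat{C}}$. Then $c \in I$ and
$c \le \sem{\widehat{C_i}}$ for $i = 1, 2, 3$. Since $\top w \top \le w$
for ideals $w$, the cases $i = 1, 2$ give
\begin{equation}\label{Eq:c}
x^3 c \le x^4 \quad\text{and}\quad xyc \le yx
\qquad\text{for all } x, y \in I.
\end{equation}
Taking $x = c^2$, we get $c^7 \le c^8 \le c^7$. Hence $e = c^7$ satisfies
$ec = e$ and $ee = e$. For $x \in I$, the second inequality
of~(\ref{Eq:c}) with $y = e$ yields $xe = xece \le exe \le xe$. Thus
$xe = exe$.

Let $\pi(x) = xe$ for $x \in I$, and let $P = \pi(I) \subseteq I$. The map
$\pi$ preserves joins. It also preserves products, because
$(xe)(ye) = x(eye) = xye$. The element $e = \pi(e)$ is the unit and the
greatest element of $P$. So $P$ is an integral quantale, with the product
and joins of $Q$. For $p \in P$, $x \in I$, and any ideal $w$ we have
\begin{equation}\label{Eq:adj}
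p \le \pi(x) \iff p \le x, \qquad\qquad
p \le \pi(\top w \top) \iff p \le w.
\end{equation}
Indeed, $\pi(x) \le x$ and $\pi(\top w \top) \le w$; for the converse
implications use $p = pe$ and $p = epee$, respectively.

For a valuation $v$ in $Q$, let $v'(X) = \pi(\top v(X) \top)$. We claim
that $\pi(\sem{\widehat{A}}_v)$ is the value of $A$ in $P$ under $v'$.
Proceed by induction on $A$. Variables and products are clear. For
division, let $x, y \in I$ and $p \in P$. Since $xp = \pi(x) p \in P$,
(\ref{Eq:adj}) gives
$$
p \le \pi(\top (x \BS y) \top) \iff xp \le y \iff \pi(x)\, p \le \pi(y).
$$
So $\pi(\top (x \BS y) \top)$ is the residual of $\pi(x)$ and $\pi(y)$ in
$P$. In the same way, for a family $x_q \in I$ the element
$\pi(\top (\bigwedge_q x_q) \top)$ is the meet of the $\pi(x_q)$ in $P$.
As $q \mapsto \pi(\top q \top)$ maps $Q$ onto $P$, this settles the
quantifier case.

By the claim and~(\ref{Eq:adj}), a closed basic formula $A$ is valid in
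$P$ if{f} $e \le \sem{\widehat{A}}$. This is the required equivalence.
Applying it to $C_1$, $C_2$, and $C_3$, we see that $P$ is cubic. \qed
\end{proof}

\section{Encoding the Theory of Complete Lattices}

Now we translate the first-order language of order into basic formulae.
We take $x \le y$, falsity, $\Rightarrow$, and $\forall$ as primitive;
equality abbreviates two inequalities. The translation is Girard's
embedding of intuitionistic logic~\cite{Girard87}, with the cube in place
of the exponential:
\begin{align*}
(x \le y)^\circ &= X \BS Y, &
(\theta \Rightarrow \eta)^\circ &= (\theta^\circ)^3 \BS \eta^\circ, \\
\mathrm{false}^\circ &= \ZERO, &
(\forall x\, \theta)^\circ &= \forall X\, \theta^\circ.
\end{align*}

\begin{lemma}\label{Lm:boolean}
The idempotents of a cubic quantale $P$ form a complete Boolean algebra
$\mathbb{B}$, whose binary meet is the product. The map $x \mapsto x^3$
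sends $P$ onto $\mathbb{B}$, and
$$
(x^3 \BS y)^3 = (x^3 \Rightarrow_{\mathbb{B}} y^3), \qquad
\Bigl(\bigwedge_i x_i\Bigr)^3 = {\bigwedge_i}^{\mathbb{B}}\, x_i^3.
$$
\end{lemma}

\begin{proof}
By integrality, $x^3 = x^4 \le x$. So $x^3$ is idempotent, and for
idempotent $b$ we have $b \le x$ if{f} $b \le x^3$. Idempotents are closed
under products and arbitrary joins. If $d \le b$ and $d \le b'$ with $d$
idempotent, then $d = dd \le bb'$; so the product is the meet in
$\mathbb{B}$. Therefore $\mathbb{B}$ is a complete Heyting algebra.

For $d \in \mathbb{B}$, the inequality $d \le (x^3 \BS y)^3$ is equivalent
to $x^3 d \le y$, and hence to $x^3 d \le y^3$. This proves the first
equation. Similarly, $d \le (\bigwedge_i x_i)^3$ if{f} $d \le x_i^3$ for
all $i$, which proves the second. In particular, the pseudocomplement of
$b \in \mathbb{B}$ is $(\neg b)^3$. The third condition on cubic quantales
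says that the double pseudocomplement of $b$ is below $b$. Thus
$\mathbb{B}$ is Boolean. \qed
\end{proof}

The following lemma is the place where we use the existence of
{\em all} joins, including undefinable ones.

\begin{lemma}\label{Lm:generic}
Let $\theta$ be a sentence such that $\theta^\circ$ is not valid in a
cubic quantale $P$. Then, in some generic extension, $\theta$ is false in
a complete lattice whose carrier is a quotient of the set $P$.
\end{lemma}

\begin{proof}
Write $\|\eta\|_v = \sem{\eta^\circ}_v^3 \in \mathbb{B}$. We have
$\|\theta\| \ne 1$. Force with $\mathbb{B}$, and let $G$ be a generic
ultrafilter that does not contain $\|\theta\|$. In $V[G]$ define a
relation on $P$:
$$
a \preceq b \iff (a \BS b)^3 \in G.
$$
It is a preorder, since $a \BS a = 1$ and
$(a \BS b)(b \BS d) \le a \BS d$. By induction on $\eta$, the structure
$(P, \preceq)$ satisfies $\eta$ under $v$ if{f} $\|\eta\|_v \in G$. Here
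we use Lemma~\ref{Lm:boolean} and the fact that $G$ is closed under meets
of families that lie in $V$. So $\theta$ is false in $(P, \preceq)$, and
hence in its partially ordered quotient.

It remains to show that every set $U \subseteq P$ of $V[G]$ has a least
upper bound for $\preceq$. Take a name $\dot U$ for it, and let
$u_a \in \mathbb{B}$ be the Boolean value of $\check a \in \dot U$. The
family $(u_a)_{a \in P}$ lies in $V$, so we can form in $P$ the element
$$
x = \bigvee_{a \in P} a\, u_a.
$$
If $a \in U$, then $u_a \in G$ and $u_a \le (a \BS x)^3$; thus
$a \preceq x$. Now let $y$ be any upper bound of $U$. Some $b \in G$
forces this. For each $a \in P$, the element $u_a b$ then forces
$a \preceq y$, which means that $u_a b \le (a \BS y)^3$. Hence
$a u_a b \le y$ for all $a$, and so $xb \le y$. Since $b$ is idempotent,
$b \le (x \BS y)^3$, and therefore $x \preceq y$. \qed
\end{proof}

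Conversely, we need countermodels. As in the standard ways of adding an
involution to a residuated structure~\cite{GalatosRaftery04}, we join a
lattice to its mirror image.

\begin{lemma}\label{Lm:model}
Every complete lattice $L$ is an interval in an affine Girard quantale
$Q(L)$ in which $x^3 = 0$ for all $x \ne 1$.
\end{lemma}

\begin{proof}
Let $K$ be the ordinal sum of $L$ and a dually ordered copy of $L$,
placed above it. Let $x \mapsto x'$ be the order-reversing involution of
$K$ that exchanges the two copies, and let $z$ be the least element of
$K$. Obtain the complete lattice $Q(L)$ by adding to $K$ a new bottom $0$
and a new top $1$. Let $0$ be a zero and $1$ a unit, and for
$x, y \in K$ put
$$
xy = \begin{cases} 0, & \text{if } x \le y', \\ z, & \text{otherwise.} \end{cases}
$$
This product is commutative. Since $zy = 0$ for all $y \in K$, any
product of three elements of $K$ is $0$. This gives associativity and the
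claim about cubes.

For $y \in K$, the set $\{ x \mid xy \le w \}$ is the principal down-set
of $y'$ if $w = 0$, of $1$ if $w \ge y$, and of $z'$ in all other cases.
So multiplication by $y$ is residuated and preserves joins. For
$y \in \{0, 1\}$ this is obvious. Finally, $\neg y = y'$ on $K$, and
$\neg$ exchanges $0$ and $1$. Thus $\neg\neg x = x$ for all $x$. \qed
\end{proof}

In $Q(L)$ the formula $C$ has value $1$. For $C_1$ and $C_2$ this is
clear. For $C_3$, note that $\neg((\neg x^3)^3)$ is $1$ if $x = 1$ and $0$
otherwise. Moreover, since cubes take only the values $0$ and $1$,
induction on $\eta$ gives
\begin{equation}\label{Eq:twovalued}
\sem{\eta^\circ}_v = 1 \iff (Q(L), \le) \text{ satisfies $\eta$ under $v$}.
\end{equation}

For a sentence $\theta$, let $\theta^\sharp$ be the first-order sentence
saying that $\theta$ holds in every interval $[u, w]$ with $u \le w$.
Define the sequent
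$$
S(\theta) \;=\; \bigl(\, \widehat{C}^{\,7} \to \widehat{(\theta^\sharp)^\circ} \,\bigr).
$$
It consists of closed basic formulae and is computable from $\theta$.

\begin{theorem}\label{Th:lattices}
For a first-order sentence $\theta$ in the language of order, the
following are equivalent:
\begin{enumerate}
\item in every generic extension, $\theta$ is true in all complete lattices;
\item $S(\theta)$ is valid in all quantales;
\item $S(\theta)$ is valid in all affine Girard quantales.
\end{enumerate}
\end{theorem}

\begin{proof}
$1 \Rightarrow 2$. Suppose that $S(\theta)$ fails in $Q$. By
Lemma~\ref{Lm:localization}, $(\theta^\sharp)^\circ$ is not valid in some
cubic quantale. By Lemma~\ref{Lm:generic}, $\theta^\sharp$ is false in a
complete lattice of some generic extension. Then $\theta$ is false in one
of its intervals, which is again a complete lattice.

$2 \Rightarrow 3$ is trivial.

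$3 \Rightarrow 1$. By Lemma~\ref{Lm:invariance}, statement~3 holds in
every generic extension. Work in such an extension, and let $L$ be a
complete lattice there. The quantale $Q(L)$ is integral and $C$ has value
$1$ in it. So validity of $S(\theta)$ means that $(\theta^\sharp)^\circ$
has value $1$. By~(\ref{Eq:twovalued}), $\theta$ holds in every interval
of $Q(L)$, and $L$ is one of them. \qed
\end{proof}

\section{The Exact Complexity of Validity}\label{S:main}

It remains to describe the levels $V_\alpha$ by first-order sentences
about complete lattices. We start from their well-known description in
monadic second-order logic, where set variables range over all subsets of
the domain.

\begin{theorem}[cf.\ Scott~\cite{Scott74}, Button~\cite{Button21}]\label{Th:levels}
There is a monadic second-order sentence $Z$ in the language $\{\in\}$
whose non-empty models are, up to isomorphism, exactly the structures
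$(V_\alpha, \in)$ with $\alpha \ge 1$.
\end{theorem}

A proof is included in the Appendix. Next, consider the following
formulae in the language of order:
\begin{align*}
J(x) &:\quad \exists y\, \forall w\, (w \le y \Leftrightarrow x \not\le w); \\
\Ind(x) &:\quad \text{$x$ is minimal among the elements satisfying $J$}; \\
x \eps y &:\quad \exists m\, \exists n\, \bigl(J(m) \;\&\; J(n) \;\&\;
x < m < n \;\&\; y < n \;\&\; y \not\le m\bigr).
\end{align*}
Elements satisfying $\Ind$ are called {\em individuals.}

\begin{lemma}\label{Lm:subsets}
In a complete lattice, every set $U$ of individuals is the set of all
individuals below $\bigvee U$.
\end{lemma}

\begin{proof}
Let $x \le \bigvee U$ be an individual, and let $y$ witness $J(x)$. If
$x \not\le u$ for all $u \in U$, then $\bigvee U \le y$, and so
$x \not\le \bigvee U$. Hence $x \le u$ for some $u \in U$, and $x = u$ by
the minimality of $u$. \qed
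\end{proof}

\begin{lemma}\label{Lm:coding}
From a sentence $\sigma$ of set theory one can compute a sentence
$\theta_\sigma$ such that, provably in ZFC, $\theta_\sigma$ is true in
all complete lattices if{f} $\sigma$ is true in all $V_\alpha$,
$\alpha \ge 1$.
\end{lemma}

\begin{proof}
In the sentence $Z \Rightarrow \sigma$, restrict the first-order
quantifiers to $\Ind$ and replace $\in$ by $\varepsilon$. Replace each set
variable $F$ by a new unrestricted first-order variable $f$, and $F(x)$ by
$x \le f$. Let $\theta_\sigma$ say that the resulting sentence holds
provided there is an individual. By Lemma~\ref{Lm:subsets}, a complete
lattice with a non-empty set $D$ of individuals satisfies $\theta_\sigma$
if{f} $(D, \varepsilon)$ satisfies $Z \Rightarrow \sigma$. With
Theorem~\ref{Th:levels}, this gives the ``if'' part.

For the ``only if'' part, we realize $(V_\alpha, \in)$ as
$(D, \varepsilon)$. Let $\Pi$ be the poset consisting of the elements of
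$V_\alpha$ and of two new points $m_{ab}$, $n_{ab}$ for each pair
$a \in b$ in $V_\alpha$. Its order is generated by $a < m_{ab} < n_{ab}$
and $b < n_{ab}$. Let $L$ be the lattice of down-sets of $\Pi$.

The elements of $L$ satisfying $J$ are the principal down-sets
${\downarrow} p$. Indeed, the complement of ${\uparrow} p$ witnesses
$J({\downarrow} p)$. Conversely, let $y$ witness $J(x)$. Then
$x \not\le y$, and for $p \in x \setminus y$ we have
${\downarrow} p \not\le y$, whence $x = {\downarrow} p$. So the individuals
correspond to the minimal points of $\Pi$, that is, to the elements of
$V_\alpha$. The only three-element chains in $\Pi$ are
$a < m_{ab} < n_{ab}$, and $a \ne b$ in each of them. Therefore
$\varepsilon$ corresponds to $\in$. \qed
\end{proof}

\begin{theorem}\label{Th:main}
Let $\Kc$ be an equational class of quantales that contains all affine
Girard quantales. Then validity in $\Kc$ is many-one equivalent to
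$\Omega$-validity. The same holds for each of the following fragments:
\begin{enumerate}
\item $\{\cdot, \BS, \forall\}$;
\item $\{\BS, \SL, \forall\}$, if the members of $\Kc$ are unital;
\item $\{\multimap, \forall\}$, if they are unital and commutative.
\end{enumerate}
In particular, validity of $\{\multimap, \forall\}$-formulae in all phase
spaces is many-one equivalent to $\Omega$-validity.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{Prop:upper}. By
Lemma~\ref{Lm:coding}, applied in each generic extension, $\sigma$ is
$\Omega$-valid if{f} $\theta_\sigma$ satisfies statement~1 of
Theorem~\ref{Th:lattices}. Since $\Kc$ lies between the two classes in
that theorem, this holds if{f} $S(\theta_\sigma)$ is valid in $\Kc$. This
proves the lower bound for the first fragment.

In a unital quantale the product is definable:
$$
ab = \bigwedge_{y} \; y \SL \bigl(b \BS (a \BS y)\bigr).
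$$
Indeed, $b \BS (a \BS y) = (ab) \BS y$, so $ab$ is below each term of the
meet. For $y = ab$ the term is at most $(ab) \SL 1 = ab$. Eliminating
products in this way gives the second fragment and, in the commutative
case, the third. \qed
\end{proof}

The lower bound does not use the assumption that $\Kc$ is equational.
Since our sequents contain no exponentials, it also holds for full
second-order linear logic, under any interpretation of the exponentials
that is available in every phase space.

\begin{corollary}\label{Cor:nonre}
Each of the validity problems in Theorem~\ref{Th:main} is
$\Sigma^1_2$-hard and $\Pi^1_2$-hard. Hence none of them has a sound and
complete calculus with a recursively enumerable, or even $\Pi^1_2$, set of
theorems.
\end{corollary}

\begin{proof}
Let $\psi$ be a $\Sigma^1_2$ or $\Pi^1_2$ sentence of second-order
arithmetic. A level satisfying $\Lim$ contains all subsets of $\omega$. By
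Shoenfield's absoluteness theorem~\cite{Jech03}, $\psi$ has the same truth
value in all generic extensions. Thus $\psi$ is true if{f}
$\Lim \Rightarrow \psi$ is $\Omega$-valid. Finally, a $\Sigma^1_2$-hard
set cannot be $\Pi^1_2$. \qed
\end{proof}

\begin{corollary}
There is a $\{\multimap, \forall\}$-formula that is valid in all phase
spaces if{f} there is no strongly inaccessible cardinal. Every phase space
refuting it has cardinality at least the first such cardinal.
\end{corollary}

\begin{proof}
Let $\sigma$ say ``if $\Lim$, then there is no inaccessible cardinal,''
and write $S(\theta_\sigma)$ as a $\{\multimap, \forall\}$-formula. If
$\kappa$ is inaccessible, then $\sigma$ fails in $V_{\kappa + \omega}$,
and the formula is not valid.

Conversely, suppose that it fails in a phase space $M$, with quantale of
facts $Q$. By Lemmas~\ref{Lm:localization} and~\ref{Lm:generic}, in some
$V[G]$ the sentence $\theta_\sigma$ is false in a complete lattice that is
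an image of a subset of $Q$. Its individuals form a copy of a level of
$V[G]$ that refutes $\sigma$. So $V[G]$ has an inaccessible cardinal
$\kappa$ and a surjection from $Q$ onto $\kappa$. Then $\kappa$ is
inaccessible in $V$ as well, and $\kappa \le |Q| \le 2^{|M|}$ holds in
$V$. Hence $|M| \ge \kappa$. \qed
\end{proof}

\section{A Concrete Underivable Sequent}

Corollary~\ref{Cor:nonre} proves incompleteness by comparing
complexities. Theorem~\ref{Th:lattices} also gives a specific example,
based on the Fraenkel--Mostowski argument that one cannot choose from
infinitely many pairs in a symmetric way.

Call two distinct individuals {\em twins} if they have a common upper
bound satisfying $J$. Let $\chi$ be the sentence: ``if each individual has
exactly one twin, then there is an element $w$ such that, of any two
twins, exactly one is below $w$.''

\begin{proposition}
The sequent $S(\chi)$ is valid in all quantales. It is not derivable in
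second-order classical linear logic, even with additives, exponentials,
and unrestricted weakening.
\end{proposition}

\begin{proof}
By the axiom of choice and Lemma~\ref{Lm:subsets}, ZFC proves that $\chi$
is true in all complete lattices. Theorem~\ref{Th:lattices} gives
validity.

Let $\Pi$ consist of points $a_i, b_i, t_i$ ($i \in \omega$), with
$a_i < t_i$ and $b_i < t_i$. Let $L$ be its lattice of down-sets.
Automorphisms of $\Pi$ act on $Q(L)$ as quantale automorphisms. Let $H$
consist of those $q \in Q(L)$ for which there is an $n$ such that $q$ is
fixed by every automorphism that fixes all $a_i, b_i, t_i$ with $i < n$.
The set $H$ is invariant under automorphisms.

Evaluate formulae in $Q(L)$ with valuations and quantifiers restricted to
$H$, and interpret ${!}x$ as $x^3$. Evaluation commutes with
automorphisms, so the value of every formula again belongs to $H$.
Therefore instantiating a quantifier by an arbitrary formula is sound, and
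so is the eigenvariable rule. The propositional rules and weakening are
sound in any affine Girard quantale. The exponential rules are sound
because ${!}1 = 1$ and ${!}x = 0$ for $x \ne 1$. Thus every derivable
sequent holds under this interpretation.

The formula $C$ still has value $1$, the translation
$A \mapsto \widehat{A}$ still preserves values, and~(\ref{Eq:twovalued})
holds with $(H, \le)$ in place of $(Q(L), \le)$. So it suffices to refute
$\chi$ in the interval $H \cap L$ of $H$. This interval contains all sets
${\downarrow} p$ and $\Pi \setminus {\uparrow} p$. As in
Lemma~\ref{Lm:coding}, its elements satisfying $J$ are the principal
down-sets, and its pairs of twins are $\{a_i\}, \{b_i\}$. A down-set that
contains exactly one of $a_i, b_i$ for each $i$ is moved by the
transposition of $a_i$ and $b_i$, for every $i$. Hence it is not in $H$,
and $\chi$ fails. \qed
\end{proof}

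\section{Open Questions and Further Work}

We close with some questions that our argument does not answer.

\begin{enumerate}
\item If $\forall$ occurs only positively and $\exists$ only negatively,
the quantifiers can be replaced by fresh free variables, and completeness
follows from the propositional case. The sequents $S(\theta)$ have many
quantifier alternations. What is the simplest quantifier pattern for which
completeness fails, and what is the shortest counterexample?
\item Without commutativity we use the product or both divisions, and
without a unit we use the product. We have not determined the complexity
of the remaining fragments, such as $\{\BS, \forall\}$ over all quantales.
\item Lemma~\ref{Lm:invariance} need not hold for classes given by a
concrete representation, such as phase spaces over free commutative
monoids. Is validity in that class as hard as full second-order predicate
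logic?
\end{enumerate}

\section*{Appendix: The Monadic Description of the Cumulative Hierarchy}

Theorem~\ref{Th:levels} is classical. Since we do not need an economical
list of axioms, a short proof is available.

\begin{proof}[of Theorem~\ref{Th:levels}]
Let $Z$ be the conjunction of the following monadic statements.
\begin{enumerate}
\item The relation $\in$ is extensional and well-founded.
\item For every subset $F$ of the domain and every $x$, there is a $y$
whose members are exactly the members of $x$ that belong to $F$.
\item There is a subset $\Lambda$ of the domain such that every $x$ is
included in some $l$ from $\Lambda$, and for every $l$ from $\Lambda$ and
every $x$,
$$
x \in l \iff \exists k\, \bigl(\Lambda(k) \;\&\; k \in l \;\&\; x \subseteq k\bigr).
$$
\end{enumerate}
For $\alpha \ge 1$, the structure $(V_\alpha, \in)$ satisfies $Z$ with
$\Lambda = \{ V_\beta \mid \beta < \alpha \}$.

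Conversely, by statement~1 and the Mostowski collapse, a non-empty model
of $Z$ is isomorphic to a transitive set $N$. By statement~2, $N$ contains
all subsets of its elements. So statement~3 gives
$$
l = \bigcup_{k \in l \cap \Lambda} \mathcal{P}(k) \quad (l \in \Lambda),
\qquad\qquad
N = \bigcup_{l \in \Lambda} \mathcal{P}(l).
$$
The power set of a level is a level, and so is the union of any set of
levels. By $\in$-induction, every $l \in \Lambda$ is therefore a level
$V_\beta$. Hence $N = V_\alpha$ for some $\alpha$, and $\alpha \ge 1$
because $N$ is non-empty. \qed
\end{proof}

\end{document}
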